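# Epistemic Metric Temporal Logic with Past: The Alternation Hierarchy for Model Checking and Monitorability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of model checking for epistemic metric temporal logic with past, under synchronous perfect recall, at every agent-alternation depth. Bollig, Függer, Nowak, and Zeinaty proved EXPSPACE-completeness at depth one for first-time metric operators. We show that depth $k$ is $k$-EXPSPACE-complete, and that standard metric operators raise this to $(k+1)$-EXPSPACE-complete. For $k=1$, the second result proves their conjecture. The lower bounds need only a one-state model, two propositions, two agents, and $k$ knowledge operators. The upper bounds charge an exponential only when an inner agent sees something that an outer agent does not. As a result, $m$ linearly ordered observation sets keep the first-time logic in $m$-EXPSPACE at any depth. Finally, monitorability under partial observation lies exactly one level above model checking.

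## 1 Introduction

A diagnoser has to infer a past fault from incomplete observations, and an attacker has to be prevented from inferring a past secret. Both requirements can be written with knowledge and past operators, and their deadlines with metric operators. Once several observers are present, one also asks what each of them knows about the knowledge of the others. Such requirements alternate between agents.

Under perfect recall, alternation is expensive. Van der Meyden and Shilov [12] showed that model checking knowledge and linear time is nonelementary. For future operators without metric bounds, Bozzelli, Maubert, and Murano [5] proved that alternation depth $k\ge1$ is $(k-1)$-EXPSPACE-complete. Cohen and Lomuscio [7] studied the pure past logic. Bozzelli, Maubert, and Pinchinat [6] embedded knowledge in a hyperlogic with past and classified that logic by the alternation of path quantifiers, rather than of agents.

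The closest work is that of Bollig, Függer, Nowak, and Zeinaty [3]. Their logic KMTL combines knowledge, past, and the first-time metric operators of Alsmann and Lange [1]. They prove that its agent-alternation-free fragment $\mathrm{KMTL}_1$ has an EXPSPACE-complete model-checking problem. They ask for the complexity at higher depths, conjecture 2-EXPSPACE-completeness at depth one for standard metric operators, and ask for the complexity of monitorability under partial observation.

We settle all three questions. Write $\mathrm{KMTL}^+$ for KMTL extended by standard metric operators, and use a subscript to bound the alternation depth. We prove the following.

1. For every $k\ge1$, model checking is $k$-EXPSPACE-complete for $\mathrm{KMTL}_k$ and $(k+1)$-EXPSPACE-complete for $\mathrm{KMTL}^+_k$ (Corollary 13). One fixed model suffices for all the lower bounds.
2. The upper bounds hold for a finer measure, the *observation depth*. This enlarges the EXPSPACE fragment of [3] and gives a dichotomy between ordered and incomparable observation sets (Corollary 14).
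3. Monitorability is $(k+1)$-EXPSPACE-complete for $\mathrm{KMTL}_k$ and $(k+2)$-EXPSPACE-complete for $\mathrm{KMTL}^+_k$ (Theorem 17).

Several ingredients come from earlier work. The lower bound uses the yardstick method of Stockmeyer [18], in the form developed for quantified temporal logic by Sistla, Vardi, and Wolper [17]. It generalizes the quantification over hidden tags in [3]. The upper bound combines the test automata and relative liveness of [3] with nested information sets in the style of van der Meyden [11]. Ordered observations are a familiar restriction in logics of strategies and fixpoints [4, 10], where they are used to obtain decidability.

**Outline.** Section 2 defines the logics and the two depth measures, which Section 3 illustrates. Sections 4 and 5 prove the lower and upper bounds for model checking. Section 6 treats monitorability, and Section 7 concludes. The appendices contain the remaining proofs.

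## 2 The Logics KMTL and KMTL⁺ and their Fragments

We use the setting of [3]. An *architecture* consists of finite sets $\mathsf{AP}$ of propositions and $\mathsf{Ag}\ne\emptyset$ of agents, with an observation set $\mathsf{AP}_a\subseteq\mathsf{AP}$ for each agent $a$. Put $\Sigma=2^{\mathsf{AP}}$ and $\mathsf{obs}_a(\sigma)=\sigma\cap\mathsf{AP}_a$, extended to words letter by letter. Positions start at 1, and $w_{\le i}$ is the prefix of $w$ of length $i$. A *model* is a Büchi automaton $\mathcal M=(Q,Q_0,\Delta,F_{\mathcal M})$ over $\Sigma$ with explicitly listed transitions.

**Definition 1 (Formulas and satisfaction).** The logic $\mathrm{KMTL}^+$ has the grammar

$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid X\varphi\mid Y\varphi\mid\varphi\,U^1_I\,\varphi\mid\varphi\,S^1_I\,\varphi\mid\varphi\,U_I\,\varphi\mid\varphi\,S_I\,\varphi\mid K_a\varphi,$$

where $I\subseteq\mathbb N$ is a nonempty interval with bounds written in binary. KMTL omits $U_I$ and $S_I$. For $w\in L(\mathcal M)$ and $i\ge1$, propositions, Boolean connectives, and $X$ have their usual meaning, and:

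- $w,i\models Y\varphi$ if $i>1$ and $w,i-1\models\varphi$.
- $w,i\models\varphi\,U_I\,\psi$ if $\psi$ holds at some $j\ge i$ with $j-i\in I$, and $\varphi$ holds throughout $[i,j)$.
- $w,i\models\varphi\,S_I\,\psi$ if $\psi$ holds at some $j\le i$ with $i-j\in I$, and $\varphi$ holds throughout $(j,i]$.
- The first-time operators $\varphi\,U^1_I\,\psi$ and $\varphi\,S^1_I\,\psi$ mean $(\varphi\wedge\neg\psi)\,U_I\,\psi$ and $(\varphi\wedge\neg\psi)\,S_I\,\psi$.
- $w,i\models K_a\varphi$ if $w',i\models\varphi$ for every $w'\in L(\mathcal M)$ with $\mathsf{obs}_a(w'_{\le i})=\mathsf{obs}_a(w_{\le i})$.

For $I=\mathbb N$, the first-time and standard operators coincide, and we write $U$ and $S$. A formula is *metric-free* if it uses no other interval. Such formulas belong to KMTL. A formula is *pure past* if it contains neither $X$ nor an until operator. We abbreviate $\Diamond\varphi:=\top\,U\,\varphi$ and $\Diamond^-\varphi:=\top\,S\,\varphi$, with duals $\Box$ and $\Box^-$, and put $\mathsf{First}:=\neg Y\top$.

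**Definition 2 (Alternation depth and observation depth).** Consider sequences of occurrences $K_{a_1},\dots,K_{a_k}$ in $\varphi$, each in the scope of the preceding one.

- The *alternation depth* $\mathrm{ad}(\varphi)$ is the greatest length of such a sequence with $a_{j+1}\ne a_j$ for all $j<k$.
- The *observation depth* $\mathrm{od}(\varphi)$ is the greatest length of such a sequence with $\mathsf{AP}_{a_{j+1}}\not\subseteq\mathsf{AP}_{a_j}$ for all $j<k$.

The fragments $\mathrm{KMTL}_k$ and $\mathrm{KMTL}^+_k$ consist of the formulas with $\mathrm{ad}(\varphi)\le k$.

Clearly $\mathrm{od}(\varphi)\le\mathrm{ad}(\varphi)$. If the observation sets form a chain of $m$ distinct sets under inclusion, then also $\mathrm{od}(\varphi)\le m$.

**Definition 3 (Model checking).** Given an architecture, a model $\mathcal M$, and a formula $\varphi$, decide whether $w,1\models\varphi$ for all $w\in L(\mathcal M)$. If so, we write $\mathcal M\models\varphi$.

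Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The class $k$-EXPSPACE allows space $\exp_k(\mathrm{poly}(n))$, so 0-EXPSPACE is PSPACE. Hardness refers to polynomial-time reductions. The class TOWER allows a tower of exponentials of elementary height, and its hardness notion uses elementary reductions [16]. All these classes are closed under complement.

## 3 Motivating Examples from Diagnosis and Opacity

Let $f$ mark a fault, and let $\mathsf{Alarm}:=K_a\Diamond^-f$ be the alarm condition of a diagnoser $a$.

**Opacity of a diagnosis.** An intruder $b$ may try to strike while the diagnoser is unaware of a fault. The formula

$$\Box\neg K_b(\Diamond^-f\wedge\neg\mathsf{Alarm})$$

says that the intruder can never be sure of such an opportunity. It has alternation depth two.

**Supervised diagnosis.** A supervisor $s$ with $\mathsf{AP}_a\subseteq\mathsf{AP}_s$ may be required to know, whenever it detects a fault, that the local alarm will be on within $D$ steps:

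$$\Box\bigl(K_s\Diamond^-f\rightarrow K_s(\top\,U^1_{[0,D]}\,\mathsf{Alarm})\bigr).$$

This formula lies outside $\mathrm{KMTL}_1$. Its observation depth is one, however, so it belongs to a class that we decide in EXPSPACE.

**Opacity in a window.** The formula $\Box\neg K_b(\top\,S_{[l,h]}\,\mathit{sec})$ protects the fact that some secret event occurred between $l$ and $h$ steps ago. It uses a standard operator, since the first-time variant would speak only about the latest secret event.

## 4 Lower Bounds

The reduction has two stages. We first describe computations by past formulas with quantified propositions. We then replace each block of quantifiers by one knowledge operator.

**Quantified past formulas.** A *matrix* is built from variables using Boolean connectives, $Y$, $S$, and operators $S_{[N,N]}$. It is evaluated at the last position of a nonempty finite word. In a word of length $n$, we identify each variable with a subset of $[1,n]$. The quantifiers $\exists v$ and $\forall v$ range over these subsets and leave $n$ unchanged.

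Let $\mathsf E_j$ and $\mathsf A_j$ be the classes of prenex formulas with $j$ alternating, possibly empty, quantifier blocks, starting with $\exists$ and $\forall$ respectively. We rename bound variables and move quantifiers to the front without mention. Both classes are then closed under $\wedge$ and $\vee$, negation exchanges them, and both are contained in $\mathsf E_{j+1}$.

Fix $N\ge1$. We write $\mathsf{Back}\,\alpha$ for $Y^N\alpha$ in the *unary version* of the construction, and for $\top\,S_{[N,N]}\,\alpha$ in the *binary version*. This is the only difference between the two versions. Put

$$\ell_0=N,\qquad \ell_{j+1}=\ell_j\cdot2^{\ell_j},$$

so that $\ell_j\ge\exp_j(N)$.

**Lemma 4 (Shifts).** For each $j\ge0$, there is a formula $\mathsf{Shift}_j(s,t)\in\mathsf E_{j+1}$ that holds on a word of length $n$ iff

$$n>\ell_j\quad\text{and}\quad t=\{i+\ell_j\mid i\in s\}\cap[1,n].$$

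It can be computed in time polynomial in $2^j$ and the length of $\mathsf{Back}\,\top$. In the unary version it is metric-free.

A shift by $\ell_d$ relates consecutive configurations of a Turing machine, which gives the next lemma. Both lemmas are proved in Appendix A.

**Lemma 5 (Computations).** Fix a deterministic one-tape Turing machine. Given $d\ge1$, $N$, and an input $z$ with $1\le|z|\le N$ on which the machine uses at most $\exp_d(N)$ cells, one can compute a formula $\Theta_0\in\mathsf A_d$ that is satisfiable iff the machine accepts $z$. The time is polynomial in $|z|$, $2^d$, and the length of $\mathsf{Back}\,\top$. In the unary version $\Theta_0$ is metric-free.

Let $V_0$ be the free variables of $\Theta_0$, and let $V_1,\dots,V_d$ be its quantifier blocks. After negating the matrix if $d$ is odd, we can write

$$\Theta_{j-1}=\neg\exists V_j\,\Theta_j\quad(1\le j\le d),\qquad\Theta_d\text{ a matrix}.\tag{1}$$

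**From quantifiers to knowledge.** Let $\mathcal U$ be the one-state model that accepts all of $\Sigma^\omega$. The *$p$-track* of a word is the sequence of truth values of the proposition $p$. In $\mathcal U$, the operator $K_a$ preserves the tracks visible to $a$ up to the current position and quantifies over the others.

**Definition 6 (Relay).** A *relay of length $d$* consists of agents $a_1,\dots,a_d$ and propositions $p_0,\dots,p_d$, with repetitions allowed, such that $p_{j-1}\in\mathsf{AP}_{a_j}$ and $p_j\notin\mathsf{AP}_{a_j}$ for $1\le j\le d$.

If $a$ sees $p$ but not $q$, and $b$ sees $q$ but not $p$, then $a,b,a,\dots$ and $p,q,p,\dots$ form relays of every length.

We write a whole assignment on a single track. Agent $a_j$ sees the assignment on track $p_{j-1}$. Its knowledge operator ranges over copies on track $p_j$ in which $V_j$ is chosen afresh. The old track is not needed afterwards and may be overwritten, which is why two tracks suffice.

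Add to $V_0$ two variables $\mathsf{beg}$ and $\mathsf{end}$ that do not occur in $\Theta_0$, and let $V_0\cup\dots\cup V_d=\{v_1,\dots,v_r\}$. The *frame* of a set $A$ of variables is the bit string

$$0\,x_r\,0\,x_{r-1}\cdots0\,x_1\,0\,1\,1,\qquad x_h=1\iff v_h\in A.$$

A nonempty finite word over sets of variables is *delimited* if $\mathsf{beg}$ holds exactly at its first position and $\mathsf{end}$ exactly at its last. The *code* of a delimited word is the concatenation of the frames of its letters.

**Lemma 7 (Knowledge as quantification).** Given (1) and a relay of length $d$, one can compute in polynomial time knowledge-free pure past formulas $\mathsf{Code}_p$, $\mathsf{Copy}_1,\dots,\mathsf{Copy}_d$, and $\psi_d$, metric-free if $\Theta_d$ is, with the following properties. Put

$$\psi_{j-1}:=K_{a_j}\neg(\mathsf{Copy}_j\wedge\psi_j)\qquad(1\le j\le d).$$

Then, over $\mathcal U$, for every $w\in\Sigma^\omega$ and $e\ge1$:

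- (i) Distinct occurrences of codes on one track are disjoint. Moreover, $w,e\models\mathsf{Code}_p$ iff a code ends at $e$ on the $p$-track.
- (ii) Suppose that the code of $u$ ends at $e$ on the $p_{j-1}$-track. Then $w,e\models\mathsf{Copy}_j$ iff the $p_j$-track carries, ending at $e$, the code of a word $u'$ that has the length of $u$ and agrees with $u$ on $V_0\cup\dots\cup V_{j-1}$.
- (iii) If the code of $u$ ends at $e$ on the $p_j$-track, then $w,e\models\psi_j$ iff $u\models\Theta_j$.

*Proof.* Appendix A.3 gives the formulas and proves (i), (ii), and the case $j=d$ of (iii). We obtain the rest of (iii) by downward induction.

Let the code of $u$ end at $e$ on the $p_{j-1}$-track of $w$. Since $a_j$ sees $p_{j-1}$, the same code ends at $e$ on every word $w'$ that $a_j$ cannot distinguish from $w$ at $e$. By (ii) and the induction hypothesis, such a word satisfies $\mathsf{Copy}_j\wedge\psi_j$ at $e$ iff its $p_j$-track carries a word $u'$ as in (ii) with $u'\models\Theta_j$.

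Every $u'$ as in (ii) occurs in some such $w'$, because $a_j$ does not see $p_j$ and $\mathcal U$ accepts all words. The free variables of $\Theta_j$ lie in $V_0\cup\dots\cup V_j$. Hence $w,e\models\psi_{j-1}$ iff $u\models\neg\exists V_j\,\Theta_j$. ∎

**Theorem 8 (Hardness).** Fix an architecture with a relay of length $d\ge1$. Model checking over the fixed model $\mathcal U$ is $d$-EXPSPACE-hard for metric-free formulas and $(d+1)$-EXPSPACE-hard for $\mathrm{KMTL}^+$. Both bounds hold for formulas $\Box\chi$ in which $\chi$ is pure past and has exactly $d$ knowledge operators. If the architecture has two incomparable observation sets, then model checking metric-free formulas over $\mathcal U$ is TOWER-hard.

*Proof.* By Lemma 7(i) and (iii),

$$\Theta_0\text{ is satisfiable}\iff\mathcal U\not\models\Box\neg(\mathsf{Code}_{p_0}\wedge\psi_0).$$

We apply Lemma 5 in three ways, where $P$ is a polynomial with $P(n)\ge n$.

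- For a machine with space bound $\exp_d(P(|z|))$, take the unary version with $N=P(|z|)$.
- For the space bound $\exp_{d+1}(P(|z|))$, take the binary version with $N=2^{P(|z|)}$.
- For a problem in TOWER, take the unary version with $N=|z|$ and with $d$ a suitable elementary function of $|z|$. Incomparable observation sets provide a relay of that length.

The first two reductions take polynomial time, and the third is elementary. Closure under complement completes the proof. ∎

## 5 Upper Bounds

We attach a deterministic observer to each knowledge operator. It records the states that the agent considers possible for the model, for a temporal automaton, and for the inner observers. Recording the possible states of an inner observer costs an exponential. We avoid this cost whenever the outer agent can compute the state of the inner observer from its own observations. This sharing applies even when operators of other agents lie between the two.

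Throughout, $n$ is the size of the instance.

**Temporal test automata.** We use the following result, proved in [3, Section 5]. For every knowledge-free KMTL formula $\theta$, there is a generalized Büchi automaton $A_\theta$ with a set $C_\theta$ of states such that, for all words $w$ and all $i\ge1$,

$$w,i\models\theta\iff\text{some accepting run }s_0s_1\dots\text{ of }A_\theta\text{ on }w\text{ has }s_i\in C_\theta.\tag{2}$$

It has at most $|\theta|$ accepting sets. Its states have polynomially many bits. Initial states, transitions, accepting sets, and $C_\theta$ can be tested in polynomial space.

**Lemma 9 (Test automata for both logics).** Knowledge-free formulas of size $O(n)$ have automata satisfying (2) with $b$-bit states, at most $b$ accepting sets, and tests in space polynomial in $b$. Here $b\ge\max(n,2)$ is polynomial in $n$ for KMTL and is $2^{\mathrm{poly}(n)}$ for $\mathrm{KMTL}^+$.

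*Proof.* Only the standard operators need attention. Unfold them by

$$\begin{aligned}
\alpha\,U_{[l,h]}\,\beta&\equiv\alpha\wedge X(\alpha\,U_{[l-1,h-1]}\,\beta)&&(0<l\le h\le\infty),\\
\alpha\,U_{[0,h]}\,\beta&\equiv\beta\vee\bigl(\alpha\wedge X(\alpha\,U_{[0,h-1]}\,\beta)\bigr)&&(0<h<\infty),\\
\alpha\,U_{[0,0]}\,\beta&\equiv\beta,
\end{aligned}$$

and by the same rules for $S$ with $Y$. Each of the $O(n)$ operators multiplies the size by $2^{O(n)}$. The result is a KMTL formula of size $2^{O(n^2)}$, to which the cited result applies. ∎

**Epistemic observers.** Let $\eta=K_a\psi$ be an occurrence of a knowledge subformula. Write $\mathsf{AP}_\eta$ and $\mathsf{obs}_\eta$ for $\mathsf{AP}_a$ and $\mathsf{obs}_a$. Split the set $\mathsf{Desc}(\eta)$ of all knowledge occurrences strictly inside $\eta$ into *shared* and *hidden* ones:

$$\mathsf{Sh}(\eta)=\{\zeta\in\mathsf{Desc}(\eta)\mid\mathsf{AP}_\zeta\subseteq\mathsf{AP}_\eta\},\qquad\mathsf{Hid}(\eta)=\mathsf{Desc}(\eta)\setminus\mathsf{Sh}(\eta).$$

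Obtain $\widehat\psi$ from $\psi$ by replacing each maximal knowledge occurrence $\zeta$ with a fresh proposition $p_\zeta$. Let $A_\eta$ be the test automaton for $\neg\widehat\psi$, with states $S_\eta$, transitions $\delta_\eta$, and distinguished set $C_\eta$. The observer of $\eta$ has the state set

$$D_\eta=\mathcal P\Bigl(Q\times S_\eta\times\prod_{\zeta\in\mathsf{Hid}(\eta)}D_\zeta\Bigr).$$

A *tuple* on a set of occurrences assigns an element of $D_\zeta$ to each member $\zeta$.

By induction on nesting, we define an initial state $\mathsf{init}_\eta$, an update $\mathsf{post}_\eta(\mathcal O,\sigma)\in D_\eta$, and a value $\mathsf{val}_\eta(\mathcal O)\in\{0,1\}$. The last two depend only on the components of the tuple $\mathcal O$ in $\{\eta\}\cup\mathsf{Desc}(\eta)$. Without a subscript, $\mathsf{init}$ and $\mathsf{post}$ are taken componentwise.

Assume these objects are defined for all descendants of $\eta$. The graph $G_\eta$ has vertices $(q,s,\mathcal I)$, where $q\in Q$, $s\in S_\eta$, and $\mathcal I$ is a tuple on $\mathsf{Desc}(\eta)$. It has an edge labelled $\tau$ from $(q,s,\mathcal I)$ to $(q',s',\mathcal I')$ iff

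$$(q,\tau,q')\in\Delta,\qquad\mathcal I'=\mathsf{post}(\mathcal I,\tau),\qquad(s,\tau\cup\lambda(\mathcal I'),s')\in\delta_\eta.$$

Here $\lambda(\mathcal I')$ is the set of those $p_\zeta$ in $\widehat\psi$ with $\mathsf{val}_\zeta(\mathcal I')=1$. An infinite path is *accepting* if its first two components satisfy the acceptance conditions of $\mathcal M$ and $A_\eta$. A vertex $(q,s,\mathcal I)$ is

- *initial* if $q$ and $s$ are initial and $\mathcal I=\mathsf{init}$;
- *marked* if $s\in C_\eta$;
- *live* if it is marked and an accepting path starts in it.

Let $\pi$ delete the shared components from a vertex. Conversely, let $[\mathcal O]_\eta$ be the set of vertices obtained by completing each element of $\mathcal O_\eta$ with the components of $\mathcal O$ in $\mathsf{Sh}(\eta)$. Define

$$\begin{aligned}
\mathsf{init}_\eta&=\{\pi(x)\mid x\text{ is initial}\},\\
\mathsf{post}_\eta(\mathcal O,\sigma)&=\{\pi(y)\mid x\xrightarrow{\tau}y\text{ for some }x\in[\mathcal O]_\eta\text{ and }\tau\text{ with }\mathsf{obs}_\eta(\tau)=\mathsf{obs}_\eta(\sigma)\},\\
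\mathsf{val}_\eta(\mathcal O)&=1\iff[\mathcal O]_\eta\text{ contains no live vertex}.
\end{aligned}$$

For $u\in\Sigma^*$, let $\mathcal O(u)$ be the tuple on all occurrences that is reached from $\mathsf{init}$ by reading $u$. Let $\mathsf{Reach}_\eta(u)$ be the set of vertices of $G_\eta$ reached from an initial vertex by a path whose label $u'$ satisfies $\mathsf{obs}_\eta(u')=\mathsf{obs}_\eta(u)$.

**Lemma 10 (Observer invariant).** For every occurrence $\eta=K_a\psi$:

- (i) Let $w\in\Sigma^\omega$ and $i\ge1$. The graph $G_\eta$ has an accepting path labelled $w$ that starts in an initial vertex and is at a marked vertex after $i$ steps iff $w\in L(\mathcal M)$ and $w,i\not\models\psi$.
- (ii) For $u\in\Sigma^*$, we have $[\mathcal O(u)]_\eta=\mathsf{Reach}_\eta(u)$, and $\mathcal O(u)_\eta$ depends only on $\mathsf{obs}_\eta(u)$.
- (iii) For $u\in\Sigma^+$, we have $\mathsf{val}_\eta(\mathcal O(u))=1$ iff $w,|u|\models\psi$ for all $w\in L(\mathcal M)$ with $\mathsf{obs}_\eta(w_{\le|u|})=\mathsf{obs}_\eta(u)$.

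*Proof.* We use induction on nesting. A path labelled $u'$ from an initial vertex always ends with third component $\mathcal O(u')$, restricted to $\mathsf{Desc}(\eta)$.

(i) The label $w$ of an accepting path from an initial vertex lies in $L(\mathcal M)$. For $w\in L(\mathcal M)$, item (iii) for the descendants shows that $A_\eta$ reads $p_\zeta$ at position $j$ iff $w,j\models\zeta$. The word read by $A_\eta$ therefore satisfies $\widehat\psi$ exactly where $w$ satisfies $\psi$. The accepting paths labelled $w$ from initial vertices correspond to the pairs of an accepting run of $\mathcal M$ on $w$ and an accepting run of $A_\eta$ on this enriched word. Now apply (2).

(ii) Let $\mathsf{obs}_\eta(u')=\mathsf{obs}_\eta(u)$ and $\zeta\in\mathsf{Sh}(\eta)$. Then $\mathsf{obs}_\zeta(u')=\mathsf{obs}_\zeta(u)$, so $\mathcal O(u')_\zeta=\mathcal O(u)_\zeta$ by (ii) for $\zeta$. Thus every vertex in $\mathsf{Reach}_\eta(u)$ has the same shared components as $\mathcal O(u)$. Consequently, the identity

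$$\mathcal O(u)_\eta=\pi(\mathsf{Reach}_\eta(u))$$

implies both claims for $u$. It holds for the empty word by definition. If it holds for $u$, then $[\mathcal O(u)]_\eta=\mathsf{Reach}_\eta(u)$, and the definition of $\mathsf{post}_\eta$ gives it for $u\sigma$.

(iii) By (ii), the value is 0 iff $\mathsf{Reach}_\eta(u)$ contains a live vertex. This means that a path as in (i), with $i=|u|$, exists for some $w$ whose first $|u|$ letters have the same observation as $u$. Item (i) gives the claim. ∎

Only hidden descendants contribute to $D_\eta$, so the height of the tower of exponentials is the observation depth. Appendix B.1 proves the following bound.

**Lemma 11 (Space).** Let $\mathrm{od}(\varphi)\le k$ and $W=\exp_k(4b)$. Tuples and vertices have at most $W$ bits. The functions $\mathsf{post}$ and $\mathsf{val}$, the edge relations, and liveness are computable in space $W^c$, for a constant $c$ independent of $k$.

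**Theorem 12 (Upper bounds).** For fixed $k$, model checking formulas of observation depth at most $k$ is in $k$-EXPSPACE for KMTL and in $(k+1)$-EXPSPACE for $\mathrm{KMTL}^+$. Without a depth bound, both problems are in TOWER.

*Proof.* Build a graph $G_{\mathsf{top}}$ in the same way as $G_\eta$, with $\varphi$ in the role of $\psi$ and all knowledge occurrences as descendants. No observer is needed for it. The proof of Lemma 10(i) applies unchanged. Hence $\mathcal M\not\models\varphi$ iff some initial vertex of $G_{\mathsf{top}}$ has a live successor.

As in Lemma 11, this can be decided in space polynomial in $\exp_k(4b)$. Lemma 9 gives the two bounds for fixed $k$. In general $k\le n$, which gives membership in TOWER. ∎

**Corollary 13 (Main complexity theorem).** For every $k\ge1$, model checking is $k$-EXPSPACE-complete for $\mathrm{KMTL}_k$ and $(k+1)$-EXPSPACE-complete for $\mathrm{KMTL}^+_k$. It is TOWER-complete for both full logics. All lower bounds hold for the one-state model over $\{p,q\}$, with one agent observing $p$ and one observing $q$.

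*Proof.* Combine Theorems 8 and 12, using $\mathrm{od}\le\mathrm{ad}$. ∎

**Corollary 14 (Dichotomy for architectures).** Fix an architecture.

- (i) If two observation sets are incomparable, all completeness results of Corollary 13 hold for this architecture.
- (ii) Otherwise, let $m$ be the number of distinct observation sets. At unrestricted depth, model checking is in $m$-EXPSPACE for KMTL and in $(m+1)$-EXPSPACE for $\mathrm{KMTL}^+$. At alternation depth $k\ge1$, the same holds with $\min(k,m)$ in place of $m$. These bounds are tight whenever no observation set is $\emptyset$ or $\mathsf{AP}$.

*Proof.* In case (i), there are relays of every length. In case (ii), the upper bounds follow from $\mathrm{od}\le\min(\mathrm{ad},m)$.

For tightness, let the observation sets be $\emptyset\ne P_1\subsetneq\dots\subsetneq P_m\subsetneq P_{m+1}:=\mathsf{AP}$. Choose $p_0\in P_1$ and, for $1\le j\le m$, a proposition $p_j\in P_{j+1}\setminus P_j$ and an agent $a_j$ observing $P_j$. This is a relay of length $m$. Apply Theorem 8 to it or to its initial segment of length $\min(k,m)$. ∎

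The additional exponential for standard operators depends on the presence of past. Without past, the observers need not store states of the test automata. Appendix B.2 derives the following.

**Proposition 15 (Future formulas).** For $k\ge1$ and formulas without $Y$ or since operators, model checking is $(k-1)$-EXPSPACE-complete for $\mathrm{KMTL}_k$ and $\max(1,k-1)$-EXPSPACE-complete for $\mathrm{KMTL}^+_k$.

Table 1 collects the results, including those of the next section.

**Table 1.** Complexity for $k,m\ge1$. Every entry is a completeness result.

| Problem | Metric-free or first-time | Standard metric |
|---|---|---|
| Model checking, future, depth $k$ | $(k-1)$-EXPSPACE (metric-free: [5]) | $\max(1,k-1)$-EXPSPACE |
| Model checking, past, depth $k$ | $k$-EXPSPACE ($k=1$: [3]) | $(k+1)$-EXPSPACE |
| Model checking, past, chain of $m$ observation sets | $m$-EXPSPACE | $(m+1)$-EXPSPACE |
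| Model checking, past, unrestricted | TOWER | TOWER |
| Monitorability, past, depth $k$ | $(k+1)$-EXPSPACE | $(k+2)$-EXPSPACE |

## 6 Monitorability

We combine the notion of Pnueli and Zaks [14] with the verdicts under partial observation used by Bollig [2].

**Definition 16 (Monitorability).** An instance is a model-checking instance together with a monitoring agent $o$. A word $w\in L(\mathcal M)$ is *compatible* with $u\in\Sigma^+$ if $\mathsf{obs}_o(w_{\le|u|})=\mathsf{obs}_o(u)$. Call $u$ *feasible* if some word is compatible with it. Call $u$ *decided* if it is feasible and all compatible words give $\varphi$ the same truth value at position 1. The instance is *monitorable* if every feasible $u$ has a decided extension $uv$ with $v\in\Sigma^*$.

For LTL under full observation, monitorability is EXPSPACE-complete [13]. Our reduction uses the connection with liveness found in [8, 13]. It builds a specification that can never be confirmed, and asks whether every prefix can be extended to a refutation.

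**Theorem 17 (Complexity of monitorability).** For every $k\ge0$, monitorability is $(k+1)$-EXPSPACE-complete for $\mathrm{KMTL}_k$ and $(k+2)$-EXPSPACE-complete for $\mathrm{KMTL}^+_k$.

If $k=1$ and every agent in $\varphi$ observes a subset of $\mathsf{AP}_o$, the two problems are EXPSPACE-complete and 2-EXPSPACE-complete, respectively. This covers the case where the monitor is the only agent.

*Proof. Upper bounds.* Build the observers for

$$\eta^+=K_o\Diamond^-(\mathsf{First}\wedge\varphi)\qquad\text{and}\qquad\eta^-=K_o\Diamond^-(\mathsf{First}\wedge\neg\varphi).$$

These formulas have observation depth at most $k+1$, and at most 1 in the restricted case. By Lemma 10(iii), a nonempty word $u$ is infeasible iff both have value 1 at $\mathcal O(u)$. It is decided iff exactly one of them has value 1.

Monitorability therefore says that every tuple reachable by a nonempty word, at which the two values are not both 1, can reach a tuple at which exactly one is 1. By Lemma 11 and Savitch's theorem [15], this is decidable in space polynomial in $W$.

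*Lower bounds.* Take a relay of length $d=k+1$, the model $\mathcal U$, the monitor $o=a_1$, and the formulas of Lemma 7. Put

$$\varphi:=\Box\Diamond p_0\ \wedge\ \Box\bigl(\mathsf{Code}_{p_0}\rightarrow(\mathsf{Copy}_1\wedge\psi_1)\bigr).$$

This formula has $k$ knowledge operators. Every nonempty word is feasible. We show that the instance is monitorable iff $\Theta_0$ is satisfiable.

Suppose that $\Theta_0$ is satisfiable. Extend any given prefix so that its $p_0$-track ends with the code of a word satisfying $\Theta_0$, say at position $e$. By Lemma 7(iii), $\psi_0=K_o\neg(\mathsf{Copy}_1\wedge\psi_1)$ holds at $e$. Since $o$ sees $p_0$, every compatible word also satisfies $\mathsf{Code}_{p_0}$ at $e$. All compatible words thus violate $\varphi$, and the extension is decided.

Suppose that $\Theta_0$ is unsatisfiable, and let $u$ be any nonempty prefix. Continuing $u$ with $p_0$ false forever gives a compatible word that violates $\varphi$.

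Now continue $u$ with $p_0$ true forever. Every code on the resulting $p_0$-track encodes a word that satisfies $\neg\Theta_0$, that is, $\exists V_1\,\Theta_1$. For each such code, choose a witness for $V_1$, and write the code of the modified word on the same interval of the $p_1$-track. The intervals are disjoint by Lemma 7(i), so these choices do not conflict. The observations of $o$ are unchanged. By Lemma 7(ii) and (iii), the resulting compatible word satisfies $\varphi$. Hence no prefix is decided.

The first two choices of $N$ in the proof of Theorem 8 give the stated hardness. The instances for $k=0$ are knowledge-free, so they also give hardness in the restricted case. ∎

## 7 Discussion and Conclusion

For model checking, adding past costs exactly one exponential at every alternation depth $k\ge1$. In the presence of past, standard metric operators cost exactly one more. A partially informed monitor behaves like one further level of alternation. The cost of nesting comes from information that an inner agent has and an outer agent lacks, so ordered observation sets keep the full logics elementary.

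One refinement is not covered. For a fixed chain of observation sets that contains $\emptyset$ or $\mathsf{AP}$, the upper bounds of Corollary 14 hold, but we do not claim that they are tight. The relay condition excludes agents that see nothing or everything, so these cases require other arguments.

## Appendix A: Lower-Bound Details

### A.1 Shifts

*Proof of Lemma 4.* The base case is the matrix

$$\mathsf{Shift}_0(s,t):=\mathsf{Back}\,\top\wedge\Box^-(t\leftrightarrow\mathsf{Back}\,s).$$

Assume that $\mathsf{Shift}_j$ is given, and put $\ell=\ell_j$. We first construct a formula $\mathsf{Dist}(x,y)$ stating that $x=\{i\}$ and $y=\{i+\ell2^\ell\}$ for some $i$. It runs an $\ell$-bit counter from position $i$ until the counter overflows.

The formula uses existentially quantified variables $\mathit{mark}$, $\mathit{mark}'$, $\mathit{bit}$, $\mathit{carry}$, and $\mathit{next}$, and the abbreviation $\mathit{ovf}:=\mathit{mark}\wedge Y(\mathit{carry}\wedge\mathit{bit})$. Its body is the conjunction of:

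- (a) $\Diamond^-x\wedge\Box^-\neg(x\wedge Y\Diamond^-x)$;
- (b) $\mathsf{Shift}_j(\mathit{mark},\mathit{mark}')\wedge\Box^-\bigl(\mathit{mark}\leftrightarrow(x\vee\mathit{mark}')\bigr)$;
- (c) $\Box^-\bigl(\mathit{carry}\leftrightarrow(\mathit{mark}\vee Y(\mathit{carry}\wedge\mathit{bit}))\bigr)$;
- (d) $\Box^-\bigl(\mathit{next}\leftrightarrow\neg(\mathit{bit}\leftrightarrow\mathit{carry})\bigr)\wedge\mathsf{Shift}_j(\mathit{next},\mathit{bit})$;
- (e) $\Diamond^-y\wedge\Box^-\bigl(y\leftrightarrow(\mathit{ovf}\wedge\neg Y\Diamond^-\mathit{ovf})\bigr)$.

If $n\le\ell$, then (b) fails, and so does the intended property. Let $n>\ell$. Condition (a) says that $x$ is a singleton $\{i\}$. By induction on the position, (b)–(d) then have exactly one solution, which we describe.

All five variables are false before $i$. The variable $\mathit{mark}$ holds at $i,i+\ell,i+2\ell,\dots$, and these positions start blocks numbered $0,1,2,\dots$, of which the last may be incomplete. The variable $\mathit{bit}$ is false throughout block 0. Within any block, $\mathit{carry}$ holds at a position iff $\mathit{bit}$ holds at all earlier positions of that block.

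Read each block as a binary number, least significant bit first. Then $\mathit{next}$ is the successor of $\mathit{bit}$ modulo $2^\ell$, and (d) copies it to the following block. Block $h$ therefore holds $h\bmod2^\ell$. It follows that $\mathit{ovf}$ holds exactly at the positions $i+h\ell\le n$ for which $h$ is a positive multiple of $2^\ell$. Condition (e) says that such a position exists and that $y$ consists of the first one. So $\mathsf{Dist}$ has the intended meaning, and it lies in $\mathsf E_{j+1}$.

Now define

$$\begin{aligned}
\mathsf{Shift}_{j+1}(s,t):={}&\exists x,y\,\bigl(\mathsf{Dist}(x,y)\wedge\Diamond^-(x\wedge\mathsf{First})\wedge\Box^-(t\rightarrow\Diamond^-y)\bigr)\\
&\wedge\ \forall x,y\,\bigl(\mathsf{Dist}(x,y)\rightarrow(\Diamond^-(x\wedge s)\leftrightarrow\Diamond^-(y\wedge t))\bigr).
\end{aligned}$$

The first conjunct says that $n>\ell_{j+1}$ and that $t$ avoids $[1,\ell_{j+1}]$. The second says that $i\in s\iff i+\ell_{j+1}\in t$ whenever $i+\ell_{j+1}\le n$. Together they give the required property.

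The two conjuncts lie in $\mathsf E_{j+1}$ and $\mathsf A_{j+1}$, so their conjunction lies in $\mathsf E_{j+2}$. It contains four copies of $\mathsf{Shift}_j$ and constantly many other symbols, which gives the time bound. ∎

### A.2 Computations

*Proof of Lemma 5.* Put $\ell=\ell_d$. We may assume that the machine starts on its leftmost cell, never moves to the left of it, and repeats halting configurations forever. Write each configuration as a separator $\#$ followed by $\ell$ cells, attaching the state to the scanned cell. The concatenation $\gamma_1\gamma_2\dots$ of the successive configurations is a word over a fixed alphabet $\Gamma$.

The prefix $\gamma_1\dots\gamma_{\ell+2}$ consists of $\#$, the input with the initial state, blanks, and another $\#$. The remaining symbols are determined by a fixed local rule $f\colon\Gamma^3\to\Gamma$:

$$\gamma_i=f(\gamma_{i-\ell-2},\gamma_{i-\ell-1},\gamma_{i-\ell})\qquad(i\ge\ell+3).$$

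Use variables $g_\gamma$ and $g'_\gamma$ for $\gamma\in\Gamma$, and put $\mathit{def}:=\bigvee_\gamma g'_\gamma$. Take the conjunction of:

- (a) a matrix saying that exactly one $g_\gamma$ holds at each position;
- (b) $\mathsf{Shift}_d(g_\gamma,g'_\gamma)$ for all $\gamma\in\Gamma$;
- (c) $\Diamond^-(Y^{i-1}\mathsf{First}\wedge g_{\gamma_i})$ for $1\le i\le|z|+1$;
- (d) $\Box^-\bigl((Y^{|z|+1}\top\wedge\neg Y\mathit{def})\rightarrow g_{\mathrm{blank}}\bigr)\wedge\Box^-\bigl((Y\mathit{def}\wedge\neg YY\mathit{def})\rightarrow g_\#\bigr)$;
- (e) $\Box^-\bigl((YYg'_\alpha\wedge Yg'_\beta\wedge g'_\gamma)\rightarrow g_{f(\alpha,\beta,\gamma)}\bigr)$ for all $\alpha,\beta,\gamma\in\Gamma$;
- (f) $\Diamond^-\bigvee_\gamma g_\gamma$, where $\gamma$ ranges over the symbols that carry an accepting state.

By (a) and (b), the word has length greater than $\ell$, and $\mathit{def}$ holds exactly at the positions beyond $\ell$. Conditions (c) and (d) then fix the symbols up to position $\ell+2$, and (e) imposes the local rule. Thus the satisfying words correspond exactly to the prefixes of $\gamma_1\gamma_2\dots$ that are longer than $\ell$ and contain an accepting state.

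The conjunction lies in $\mathsf E_{d+1}$. Making the variables of its first block free preserves satisfiability and yields $\Theta_0\in\mathsf A_d$. ∎

### A.3 Codes

This section completes the proof of Lemma 7. Frames have length $R=2r+3$. For a proposition $p$, put

$$[v_h]_p:=Y^{2h+1}p,\qquad\mathsf{Fr}_p:=p\wedge Yp\wedge\bigwedge_{h=1}^{r+1}Y^{2h}\neg p.$$

The formula $\mathsf{Fr}_p$ holds exactly where a frame ends on the $p$-track. At such a position, $[v]_p$ is the value of $v$ in that frame.

**Disjointness.** Suppose that frames end at $e$ and $e'$ with $e<e'<e+R$. The second frame starts with 0 at a position that is at most $e$. Since position $e$ carries 1, it starts at or before $e-1$. It then contains the factor $11$ at positions $e-1,e$. This is impossible, because a frame contains $11$ only at its end. Hence distinct occurrences of frames are disjoint.

Two overlapping occurrences of codes must therefore share a frame. Starting from that frame, both extend to the left up to the nearest frame with $\mathsf{beg}$, and to the right up to the nearest frame with $\mathsf{end}$. So they coincide.

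**Recognizing codes.** Define

$$\mathsf{Code}_p:=\mathsf{Fr}_p\wedge[\mathsf{end}]_p\wedge\Bigl(\bigl(\mathsf{Fr}_p\rightarrow Y^R(\mathsf{Fr}_p\wedge\neg[\mathsf{end}]_p)\bigr)\ S\ \bigl(\mathsf{Fr}_p\wedge[\mathsf{beg}]_p\bigr)\Bigr).$$

This holds at the end of every code, since by disjointness the only frames ending inside a code are its own.

Conversely, suppose that it holds at $e$. Let $e_1\le e$ be the latest end of a frame with $\mathsf{beg}$. The left argument of $S$ holds throughout $(e_1,e]$. So every frame that ends in this interval is immediately preceded by a frame without $\mathsf{end}$. The sequence $e,e-R,e-2R,\dots$ cannot jump over $e_1$, because frames do not overlap. The frames ending at $e_1,e_1+R,\dots,e$ therefore form a code. This proves (i).

**Copying.** Put

$$\mathsf{Agree}_j:=\bigwedge_{v\in V_0\cup\dots\cup V_{j-1}}\bigl([v]_{p_{j-1}}\leftrightarrow[v]_{p_j}\bigr),$$

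$$\mathsf{Copy}_j:=\mathsf{Code}_{p_j}\wedge\Bigl(\bigl(\mathsf{Fr}_{p_{j-1}}\rightarrow\mathsf{Agree}_j\bigr)\ S\ \bigl(\mathsf{Fr}_{p_{j-1}}\wedge[\mathsf{beg}]_{p_{j-1}}\wedge\mathsf{Agree}_j\bigr)\Bigr).$$

If a code ends at $e$ on the $p_{j-1}$-track, the second conjunct says that $\mathsf{Agree}_j$ holds at the end of each of its frames. The first conjunct says that a code also ends at $e$ on the $p_j$-track. The frames of the two codes are aligned from the right. Agreement on $\mathsf{beg}\in V_0$ forces the codes to have the same length. This proves (ii).

**Evaluating the matrix.** Extend $[\cdot]_p$ to matrices by commuting with $\top$ and the Boolean connectives, and by

$$\begin{aligned}
[Y\alpha]_p&:=\neg[\mathsf{beg}]_p\wedge Y^R[\alpha]_p,\\
[\alpha\,S_I\,\beta]_p&:=\bigl(\mathsf{Fr}_p\rightarrow([\alpha]_p\wedge\neg[\mathsf{beg}]_p)\bigr)\ S_{I'}\ \bigl(\mathsf{Fr}_p\wedge[\beta]_p\bigr),
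\end{aligned}$$

where $I'=\mathbb N$ if $I=\mathbb N$, and $I'=[RN,RN]$ if $I=[N,N]$.

Let $e_1<e_2<\dots$ be the frame ends of an occurrence of the code of $u$ on the $p$-track. We claim that $[\alpha]_p$ holds at $e_i$ iff $\alpha$ holds at position $i$ of $u$. The proof is by structural induction, and only the since case needs comment.

A witness for the translated formula cannot lie before $e_1$, since the left argument fails at $e_1$. It is therefore some $e_h$ with $h\le i$, at distance $R(i-h)$. The left argument then requires exactly that $[\alpha]_p$ hold at $e_{h+1},\dots,e_i$. This matches the semantics of $\alpha\,S_I\,\beta$ on $u$.

Taking $\psi_d:=[\Theta_d]_{p_d}$ proves (iii) for $j=d$. The translation duplicates no argument, so all formulas have polynomial size. ∎

## Appendix B: Upper-Bound Details

### B.1 The Space Bound

*Proof of Lemma 11.* Define the height of an occurrence by

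$$h(\eta)=1+\max\{h(\zeta)\mid\zeta\in\mathsf{Hid}(\eta)\},\qquad\max\emptyset=0.$$

By Definition 2, all heights are at most $k$. Represent elements of $D_\eta$ as bit vectors. A pair $(q,s)$ takes at most $2b$ bits, and there are at most $n$ occurrences. An observer of height at most $j$ therefore takes at most $B_j$ bits, where

$$B_0=0,\qquad B_{j+1}=2^{2b+nB_j}.$$

We claim that $2b+nB_j\le\frac12\exp_j(4b)$. This is clear for $j=0$. For the induction step, put $x=\exp_j(4b)$. Since $b\ge\max(n,2)$, we have $2^{x/2}\ge4^b\ge6b$, and hence

$$2b+nB_{j+1}\le3b\cdot2^{x/2}\le\tfrac12\,2^x.$$

Tuples and vertices thus take at most $2b+nB_k\le W$ bits.

An edge test in $G_\eta$ uses the tests of $\mathcal M$ and $A_\eta$, together with calls to $\mathsf{post}_\zeta$ and $\mathsf{val}_\zeta$ for $\zeta\in\mathsf{Desc}(\eta)$. We compute $\mathsf{post}_\eta$ by enumerating vertices and the letters occurring in $\Delta$, and testing edges.

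To compute $\mathsf{val}_\eta$, we test the vertices of $[\mathcal O]_\eta$ for liveness. An accepting path from a vertex exists iff that vertex reaches a vertex $x$ on a nonempty cycle such that every accepting set contains a vertex mutually reachable with $x$. Savitch's algorithm [15] decides each reachability question deterministically with $O(W^2)$ bits, apart from edge tests.

Each procedure therefore uses space polynomial in $W$ and has at most one call for a strict descendant pending at any time. The recursion depth is at most $n\le W$. The total space is polynomial in $W$, with an exponent independent of $k$. ∎

### B.2 Future Formulas

*Proof of Proposition 15.* The lower bounds are known. Metric-free future formulas of alternation depth $k$ are $(k-1)$-EXPSPACE-hard [5], and [3, Section 2] explains the passage from state-based to letter-based observations. Knowledge-free future formulas with standard binary bounds are EXPSPACE-hard [9].

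For the upper bounds, first transform $\mathcal M$, in polynomial time and without changing its language, so that all transitions entering a state $q$ carry the same letter $\sigma(q)$. Then modify the construction of Section 5 by deleting the factor $S_\eta$ from $D_\eta$.

Define $\mathsf{init}_\eta$, $\mathsf{post}_\eta$, $\mathsf{val}_\eta$, and $\mathsf{Reach}_\eta$ using the graph with vertices $(q,\mathcal I)$ that results from omitting the test automaton from $G_\eta$. Call $(q,\mathcal I)$ live if there are an initial state $s_0$ of $A_\eta$ and a state $s$ such that

$$(s_0,\sigma(q)\cup\lambda(\mathcal I),s)\in\delta_\eta\quad\text{and}\quad(q,s,\mathcal I)\text{ is live in }G_\eta.$$

In other words, the test automaton is started at the current position.

Items (i) and (ii) of Lemma 10 keep their proofs. For (iii), note that $\widehat\psi$ has no past operators. It holds at position $i$ of an enriched word iff it holds at the first position of the suffix starting at $i$. By (2), a vertex reached by a run prefix of length $i\ge1$ is therefore live iff that prefix extends to an accepting run on a word that violates $\psi$ at position $i$. This gives (iii), and the global search of Theorem 12 is unchanged.

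The observer sizes now satisfy $B_0=0$ and $B_{j+1}=|Q|\cdot2^{nB_j}$, so $B_k\le\exp_{k-1}(\mathrm{poly}(n))$. The procedure of Appendix B.1 runs in space polynomial in $b+nB_k$. Lemma 9 gives both claimed bounds. ∎
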